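\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\height}{height}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Nearly optimal regularity bounds]{Nearly optimal upper bounds for the regularity of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

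\begin{abstract}
In this paper we bound the regularity of binomial edge ideals by means of semi-induced matchings, which are clique disjoint edge sets of a special kind. If a graph $G$ has $n$ vertices and $\mu\geq 1$ is the largest size of such a matching, then $\mu\leq \reg S/J_G\leq 7\mu\ln(en/\mu)$. The proof gives a combinatorial upper bound which never exceeds the bound $\eta(G)$ of Rouzbahani Malayeri, Saeedi Madani and Kiani and, unlike $\eta(G)$, is within a logarithmic factor of the regularity for every graph. We show that the logarithm cannot be replaced by a constant. We also give an upper bound in terms of monomial edge ideals which is at most seven times the regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field, let $G$ be a graph on $[n]$, and set $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The binomials $x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$ generate the \emph{binomial edge ideal} $J_G$, which goes back to \cite{HHHKR} and \cite{O}. We are concerned with its \emph{Castelnuovo-Mumford regularity},
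\[
\reg S/J_G=\max\{j-i:\beta_{i,j}(S/J_G)\neq 0\}.
\]

Several bounds are known to hold for all graphs. Matsuda and Murai \cite{MM} proved that $\reg S/J_G$ lies between the length of a longest induced path and $n-1$. For connected graphs, Ene, Rinaldo and Terai \cite{ERT} lowered $n-1$ to $n-\omega(G)+1$, where $\omega(G)$ is the clique number. Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK} called a set of edges \emph{clique disjoint} if no clique contains two of them, and proved
\begin{equation}\label{eta}
\reg S/J_G\leq \eta(G),
\end{equation}
where $\eta(G)$ is the largest size of such a set. This confirmed the conjecture that the number of maximal cliques bounds the regularity. Later, LaClair showed that $\reg S/J_G\leq \height J_G$ in \cite{L2}, and improved the lower bound of Matsuda and Murai in \cite{L1}. The inequality \eqref{eta} was extended to generalized binomial edge ideals in \cite{AMS}, and some graphs attaining the known bounds were characterized in \cite{EEH}.

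All of these upper bounds can be far from the truth at once. Let $H_k$ be the \emph{half graph}, with vertices $u_1,\ldots,u_k,w_1,\ldots,w_k$ and edges $\{u_i,w_j\}$ for $i\leq j$. For $k\geq 2$ its binomial edge ideal has $\reg S/J_{H_k}=3$, see \cite{JK}. However, each of the above upper bounds is at least $k$, and $\eta(H_k)=\binom{k+1}{2}$. This suggests the following question.

\begin{Question}\label{question}
Can \eqref{eta} be improved to an upper bound which is close to $\reg S/J_G$ for every graph $G$?
\end{Question}

In this paper we answer Question \ref{question} affirmatively. We first consider the largest size $\mu(G)$ of a semi-induced matching of $G$, and the least map $\psi$ which is compatible in the sense of \cite{RSK}. In Theorem \ref{main1} we prove that
\[
\mu(G)\leq \reg S/J_G\leq \psi(G)\leq \min\Big\{\eta(G),\ 7\mu(G)\ln\frac{en}{\mu(G)}\Big\}.
\]
Thus $\psi(G)$ improves on $\eta(G)$, and it exceeds the regularity by a factor which is at most logarithmic in the maximum degree. It is natural to hope that the regularity is even bounded by a constant multiple of $\mu(G)$. We disprove this by constructing graphs with $\mu(G)\leq 2$ and arbitrarily large regularity. Next, we show that a constant factor is achieved once matchings are replaced by monomial edge ideals: Theorem \ref{main2} gives an upper bound of this kind which is at most $7\reg S/J_G$. We close with two questions that remain unanswered.

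All graphs in this paper are finite and simple, and the field $\KK$ is arbitrary.

\section{A combinatorial upper bound for the regularity of binomial edge ideals}

In this section we first show that semi-induced matchings bound the regularity from below. Then we introduce the map $\psi$ and bound it from above in terms of the same matchings. Finally, we discuss how much is lost between the two bounds.

For $U\subseteq V(G)$, we write $G[U]$ for the induced subgraph on $U$, and $N_G(U)$ for the set of vertices having a neighbour in $U$. We put $N_G[U]=U\cup N_G(U)$. A vertex $v$ is \emph{free} if its neighbours form a clique, and $G_v$ is obtained from $G$ by joining all pairs of neighbours of $v$. For disjoint sets $A,B\subseteq V(G)$, the bipartite graph on $A\cup B$ formed by the edges between $A$ and $B$ is denoted by $G[A,B]$. For a graph $H$ we set
\[
r(H)=\reg \KK[z_v:v\in V(H)]/(z_uz_v:\{u,v\}\in E(H)).
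\]
By Hochster's formula, $r(H)$ is the largest $j$ such that $\widetilde H^{j-1}(\Ind(H[W]);\KK)\neq0$ for some $W\subseteq V(H)$, where $\Ind$ denotes the independence complex.

\begin{Definition}
A \emph{semi-induced matching} of size $k$ in $G$ consists of distinct vertices $a_1,\ldots,a_k,b_1,\ldots,b_k$ such that $a_i$ is adjacent to $b_j$ if and only if $i=j$. We denote the largest such $k$ by $\mu(G)$.
\end{Definition}

Edges among the $a_i$, and edges among the $b_i$, are allowed. In graph theory $\mu(G)$ is also known as the upper open irredundance number. The edges $\{a_i,b_i\}$ are clique disjoint, so $\mu(G)\leq\eta(G)$.

The next lemma is obtained from the initial ideal, in the same way as the lower bound in \cite{L1}.

\begin{Lemma}\label{lower}
For disjoint $A,B\subseteq V(G)$ we have $r(G[A,B])\leq \reg S/J_G$. Moreover, $\mu(G)\leq r(G[A,B])$ for a suitable choice of $A$ and $B$.
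\end{Lemma}

\begin{proof}
Label the vertices so that those of $A$ come first and those of $B$ come next. Use the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. By \cite[Theorem~2.1]{HHHKR}, the ideal $\ini(J_G)$ is generated by squarefree monomials
\[
x_iy_j\prod_{k>j}x_k\prod_{k<i}y_k .
\]
Here $i<j$ are the ends of an induced path whose inner vertices lie outside the interval $[i,j]$, and $k$ runs over these inner vertices. By \cite[Corollary~2.7]{CV}, $\ini(J_G)$ and $J_G$ have the same regularity.

Suppose that such a monomial involves only the variables $x_a$ with $a\in A$ and $y_b$ with $b\in B$. Then $i\in A$ and $j\in B$. There is no inner vertex, since $k>j$ implies $k\notin A$, and $k<i$ implies $k\notin B$. So the restriction of $\ini(J_G)$ to these variables is the edge ideal of $G[A,B]$. Restriction does not increase the regularity, by Hochster's formula.

For the last assertion, take $A=\{a_i\}$ and $B=\{b_i\}$ from a largest semi-induced matching. Then $G[A,B]$ consists of $\mu(G)$ disjoint edges.
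\end{proof}

Following \cite[Definition~2.1]{RSK}, a map $\varphi$ from graphs to non-negative integers is \emph{compatible} if it has the following properties.
\begin{enumerate}
\item[(a)] Removing all isolated vertices does not increase $\varphi$.
\item[(b)] On a disjoint union of $t$ complete graphs with at least two vertices each, $\varphi$ is at least $t$.
\item[(c)] Every graph $G$ which is not a disjoint union of complete graphs has a vertex $v$ with $\varphi(G-v)\leq\varphi(G)$ and $\varphi(G_v)<\varphi(G)$.
\end{enumerate}
By \cite[Theorems~2.3 and 2.5]{RSK}, every compatible map is an upper bound for $\reg S/J_G$, and $\eta$ is compatible.

\begin{Definition}
If $G$ is a disjoint union of complete graphs, let $\psi(G)$ be the number of its components with at least two vertices. Otherwise, let
\[
\psi(G)=\min_{v}\ \max\{\psi(G-v),\ \psi(G_v)+1\},
\]
where $v$ runs over the non-free vertices of $G$.
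\end{Definition}

The recursion terminates, because $G-v$ and $G_v$ have fewer non-free vertices than $G$ by \cite[Lemma~3.4]{Kumar}. Note that
\begin{equation}\label{rec}
\psi(G)\leq\max\{\psi(G-v),\ \psi(G_v)+1\}\quad\text{for every } v\in V(G),
\end{equation}
since $G_v=G$ when $v$ is free.

\begin{Lemma}\label{least}
The map $\psi$ is the least compatible map. In particular, $\reg S/J_G\leq\psi(G)\leq\eta(G)$.
\end{Lemma}

\begin{proof}
Isolated vertices play no role in the recursion, so (a) holds. Properties (b) and (c) hold by definition.

Let $\varphi$ be compatible. We show $\psi(G)\leq\varphi(G)$ by induction on the number of non-free vertices. If there are none, this follows from (a) and (b). Otherwise, take $v$ as in (c). It is not free, since $G_v\neq G$. Hence $\psi(G)\leq\max\{\varphi(G-v),\varphi(G_v)+1\}\leq\varphi(G)$.
\end{proof}

We need one more lemma. Its proof adapts an exchange argument of Bollob\'as and Cockayne \cite{BC}.

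\begin{Lemma}\label{dom}
Let $Y$ be a non-empty set of non-isolated vertices of a graph $H$. Then $|N_H[v]\cap Y|\geq |Y|/\mu(H)$ for some vertex $v$.
\end{Lemma}

\begin{proof}
Among the sets $D$ with $Y\subseteq N_H[D]$, choose one with $|D|$ minimum, then with $|D\cap Y|$ minimum, and then with the most edges in $H[D]$. We claim that each $d\in D$ has a neighbour outside $N_H[D\setminus\{d\}]$. These neighbours and $D$ then form a semi-induced matching, so $|D|\leq\mu(H)$, and the lemma follows.

Suppose the claim fails for $d$. By the minimality of $|D|$, some vertex of $Y$ lies outside $N_H[D\setminus\{d\}]$, and this vertex can only be $d$. So $d\in Y$, and $d$ has no neighbour in $D$. Let $x$ be a neighbour of $d$, and put $D'=(D\setminus\{d\})\cup\{x\}$. Then $Y\subseteq N_H[D']$ and $|D'\cap Y|\leq|D\cap Y|$. Since the claim fails for $d$, the vertex $x$ has a neighbour in $D\setminus\{d\}$. Thus $H[D']$ has more edges than $H[D]$, a contradiction.
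\end{proof}

We can now prove our first main theorem.

\begin{Theorem}\label{main1}
Let $G$ be a graph on $[n]$ with at least one edge, and let $\mu=\mu(G)$. Then
\[
\mu\leq\reg S/J_G\leq\psi(G)\leq\min\Big\{\eta(G),\ 7\mu\ln\frac{en}{\mu}\Big\}.
\]
\end{Theorem}

\begin{proof}
By Lemmas \ref{lower} and \ref{least}, it remains to prove $\psi(G)\leq7\mu\ln(en/\mu)$.

We begin with the usual count for greedy covering. For $k\geq1$ put $g(k)=\sum_{y=1}^n\min\{1,k/y\}$. Then $g(\mu)\leq\mu\ln(en/\mu)$ and $g(4\mu)\leq4g(\mu)$. Suppose that a subset of $[n]$ shrinks over time. Then there are at most $g(k)$ steps in which it is non-empty and loses at least a fraction $1/k$ of its elements. Indeed, if its size drops from $y$ to $y-j$ with $j\geq\max\{1,y/k\}$, then the terms of $g(k)$ indexed by $y-j+1,\ldots,y$ add up to at least $1$.

For disjoint $R,W\subseteq[n]$, let $G(R,W)$ be the graph on $R\cup W$ in which two vertices are adjacent if they are joined in $G$ by a path with all inner vertices in $R$. Then $G(\emptyset,[n])=G$, and for $v\in W$ we have
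\[
G(R,W)-v=G(R,W\setminus\{v\}),\qquad G(R,W)_v=G(R\cup\{v\},W\setminus\{v\}).
\]
Start with $(R,W)=(\emptyset,[n])$. At each step we select a vertex $v\in W$, and we either \emph{delete} it from $W$ or \emph{accept} it, that is, move it from $W$ to $R$. Whichever $v$ is selected, \eqref{rec} shows that one of the two options preserves the inequality
\begin{equation}\label{invariant}
\psi(G)\leq|R|+\psi(G(R,W)),
\end{equation}
and we take such an option.

Call the components of $G[R]$ \emph{clusters}, and call a vertex of $W$ a \emph{bridge} if it is adjacent to at least two clusters. Let $Y_1$ be the set of vertices of $W$ having a neighbour in $W$ but none in $R$. Let $H$ be the graph on $W$ formed by those edges of $G[W]$ whose ends are not adjacent to a common cluster. Let $Y_2$ be the set of non-isolated vertices of $H$. Both $Y_1$ and $Y_2$ can only shrink during the process. We select $v$ by the first of the following rules that applies, and we stop when none does.
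\begin{enumerate}
\item[(1)] If $Y_1\neq\emptyset$, select $v\in W$ with $|N_G[v]\cap Y_1|\geq|Y_1|/\mu$.
\item[(2)] If there is a bridge, select one.
\item[(3)] If $Y_2\neq\emptyset$, select $v\in Y_2$ with $|N_H[v]|\geq|Y_2|/(4\mu)$.
\end{enumerate}

Rule (1) can be carried out by Lemma \ref{dom}, applied to $G[W]$. For rule (3) it suffices, by the same lemma, to check that $\mu(H)\leq4\mu$. When this rule applies, each vertex of $Y_2$ is adjacent to exactly one cluster. Colour the clusters red or blue, independently and uniformly at random, and give each vertex of $Y_2$ the colour of its cluster. From a semi-induced matching of $H$, keep the pairs with $a_i$ red and $b_i$ blue. Each pair is kept with probability $1/4$. A red vertex and a blue vertex are adjacent in $H$ exactly when they are adjacent in $G$. So the kept pairs form a semi-induced matching of $G$, and $\mu(H)/4\leq\mu$.

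Let $s_i$ be the number of vertices accepted under rule $(i)$, and let $\kappa$ be the final number of clusters. At the end, every component of $G[R\cup W]$ with an edge consists of one cluster and its neighbours in $W$. Hence $G(R,W)$ is a disjoint union of complete graphs, and \eqref{invariant} gives
\[
\psi(G)\leq s_1+s_2+s_3+\kappa.
\]

Accepting $v$ under rule (1) removes $N_G[v]\cap Y_1$ from $Y_1$. So $s_1\leq g(\mu)$.

When $Y_1$ becomes empty there are at most $s_1$ clusters. After that, an acceptance under rule (2) lowers their number, and an acceptance under rule (3) leaves it unchanged. So $s_2+\kappa\leq s_1$.

Finally, suppose that $v$ is accepted under rule (3). Then all its neighbours in $H$ become bridges. Consider the steps that follow, up to the next use of rule (3) or the end of the process. Either one of them is an acceptance under rule (2), or all these bridges are deleted. The first case occurs at most $s_2$ times. In the second case $Y_2$ loses at least a fraction $1/(4\mu)$ of its elements. So $s_3\leq s_2+g(4\mu)$.

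Altogether, $\psi(G)\leq3s_1+g(4\mu)\leq7g(\mu)$, as required.
\end{proof}

\begin{Corollary}\label{degree}
If $G$ has maximum degree $D$, then
\[
\reg S/J_G\leq\psi(G)\leq7\big(1+\ln(D+1)\big)\reg S/J_G.
\]
\end{Corollary}

\begin{proof}
We may assume that $G$ has an edge and no isolated vertex. Lemma \ref{dom} with $Y=[n]$ gives $n/\mu(G)\leq D+1$. Now apply Theorem \ref{main1}.
\end{proof}

For example, $\mu(H_k)\leq2$, because any two vertices on the same side of $H_k$ have nested neighbourhoods. Thus $\psi(H_k)\leq14\ln(ek)$, while $\eta(H_k)=\binom{k+1}{2}$. On the other hand, for paths we have $\reg S/J_G=\psi(G)=\eta(G)$, so the minimum in Theorem \ref{main1} can be attained by either term.

We now show that no function of $\mu(G)$ alone bounds the regularity. The construction iterates the passage from a simplicial complex to a thickened cubical complex, a device used by Osajda \cite{Os} and by Constantinescu, Kahle and Varbaro \cite{CKV} for flag complexes without induced squares. Its second stage is a $4\times4$ torus grid, which appears in a related context in \cite{PYZ}.

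\begin{Theorem}\label{unbounded}
For every $d\geq0$ there is a graph $\Gamma_d$ with $\mu(\Gamma_d)\leq2$ and $\reg S/J_{\Gamma_d}\geq d+2$ over every field.
\end{Theorem}

\begin{proof}
Let $\A$ be a family of subsets of a finite set $F$. A \emph{triangle} in $\A$ consists of $f_1,f_2,f_3\in F$ and $A_1,A_2,A_3\in\A$ such that $f_i\in A_j$ if and only if $i\neq j$. We construct families $\A_d$ on sets $F_d$ which have no triangle and which generate simplicial complexes $\Delta_d$ with $\widetilde H_d(\Delta_d;\KK)\neq0$.

Let $F_0=\{1,2\}$ and $\A_0=\{\{1\},\{2\}\}$. Let $F_{d+1}=\{0,1\}^{F_d}$, and let $\A_{d+1}$ consist of all subcubes whose set of free coordinates belongs to $\A_d$.

Suppose that points $w_i$ and subcubes $Q_i$ form a triangle in $\A_{d+1}$, and let $A_i$ be the set of free coordinates of $Q_i$. The $Q_i$ meet pairwise. Being subcubes, they have a common point $w_0$. As $w_i\notin Q_i$, the points $w_i$ and $w_0$ differ in some coordinate $f_i\notin A_i$. For $j\neq i$ both points lie in $Q_j$, so $f_i\in A_j$. This is a triangle in $\A_d$, a contradiction.

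Let $Z\subseteq[0,1]^{F_d}$ be the union of the convex hulls of the members of $\A_{d+1}$. These hulls, and the simplices spanned by the same members, are covers of $Z$ and of $\Delta_{d+1}$ with the same nerve. All their non-empty intersections are contractible, so $Z\simeq\Delta_{d+1}$. The cellular chain complex of $[0,1]$ has a basis $p,q,\epsilon$, where $p=[0]$, $q=[1]-[0]$ and $\partial\epsilon=q$. The chain complex of $Z$ is spanned by those tensors in $p,q,\epsilon$ in which the positions of $\epsilon$ form a face of $\Delta_d$. The tensors not involving $p$ span a direct summand, which is the augmented chain complex of $\Delta_d$ shifted by one. Hence $\widetilde H_{d+1}(\Delta_{d+1};\KK)\neq0$.

Let $M_d$ be the bipartite graph with sides $F_d$ and $\A_d$ in which $f$ is adjacent to $A$ when $f\notin A$. The complex $\Ind(M_d)$ has the homology of the suspension of $\Delta_d$; see \cite{NR}, or Lemma \ref{tools}(d) below. So $r(M_d)\geq d+2$. Let $\Gamma_d$ be obtained from $M_d$ by making both sides cliques. Lemma \ref{lower} gives $\reg S/J_{\Gamma_d}\geq d+2$.

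Suppose that $\Gamma_d$ has a semi-induced matching of size $3$. Two of the $a_i$ lie on the same side. Each $b_j$ is non-adjacent to one of these two, so all the $b_j$ lie on the other side. It follows in turn that all the $a_i$ lie on the first side. This gives a triangle in $\A_d$, a contradiction.
\end{proof}

The graph $\Gamma_d$ has at most $2|F_{d+1}|$ vertices, and $|F_{d+1}|$ is a tower of $d+2$ twos. So the factor $\ln(en/\mu)$ in Theorem \ref{main1} cannot be replaced by one of smaller order than the iterated logarithm $\log^*(n/\mu)$.

\section{Upper bounds in terms of the regularity of edge ideals}

In Theorem \ref{unbounded} the large regularity comes from a monomial edge ideal. In this section we show that, up to a constant factor, this is always so. We first collect some facts on families of sets and express $\reg S/J_G$ through them. Then we compare this expression with edge ideals, in both directions.

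Let $V=V(G)$. The \emph{bipartite double cover} $G\times K_2$ has vertices $v',v''$ for $v\in V$, and $u'$ is adjacent to $v''$ when $\{u,v\}\in E(G)$. For an arbitrary colouring $\gamma$ of $V$, let $G^\gamma$ be the graph on $V$ formed by the edges of $G$ whose ends have different colours. We set
\[
\rho(G)=\max_\gamma r(G^\gamma).
\]
Each $G[A,B]$ is an induced subgraph both of $G\times K_2$ and of some $G^\gamma$. Therefore
\begin{equation}\label{cuts}
\mu(G)\leq\max_{A,B}r(G[A,B])\leq\min\{r(G\times K_2),\ \rho(G)\}.
\end{equation}

A subset of a poset is \emph{convex} if it contains every element lying between two of its members. For a convex family $\F\subseteq2^W$, let $C(\F)$ be the cochain complex over $\KK$ with basis $\F$, where $U$ has degree $|U|$. The differential adds one element with the usual sign and omits the sets outside $\F$. Let $h(\F)$ be the largest degree in which $C(\F)$ has non-zero cohomology, with $h(\F)=-\infty$ if there is none. Thus $r(H)=\max_Wh(\Ind(H[W]))$. We call $w\in W$ an \emph{apex} of $\F$ if membership in $\F$ does not depend on $w$. A product of two-element chains indexed by $W$ is always identified with $2^W$.

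\begin{Lemma}\label{tools}
Let $\F$ and $\F'$ be convex families.
\begin{enumerate}
\item[(a)] If $\lambda$ is an order preserving map from $\F$ to a poset, then $h(\F)\leq h(\lambda^{-1}(p))$ for some $p$.
\item[(b)] We have $h(\F\times\F')=h(\F)+h(\F')$. If $\F$ has an apex, then $h(\F)=-\infty$.
\item[(c)] If $\G\subseteq\{0,1,2\}^W$ is convex, then for some $R\subseteq W$ we have
\[
h\big(\G\cap\{0,2\}^W\big)\leq h\big(\G\cap(\{0,1\}^{W\setminus R}\times\{1,2\}^R)\big).
\]
\item[(d)] If $M$ is bipartite with sides $P$ and $Q$, then the complexes of $\Ind(M)$ and of $\{U\subseteq P:N_M(U)=Q\}$ have the same cohomology.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A linear extension of the poset gives a filtration of $C(\F)$ with quotients $C(\lambda^{-1}(p))$.

(b) This is the K\"unneth formula. A family with an apex $w$ has the acyclic factor $2^{\{w\}}$.

(c) Treating the coordinates one at a time, we may assume that $\G\subseteq2^{W'}\times\{0,1,2\}$. Let $C_0,C_1,C_2$ be the complexes of the three slices. For $i<j$, define $\phi_{ij}:C_i\to C_j$ by sending $U$ to $U$ if $(U,j)\in\G$, and to $0$ otherwise. By convexity these are chain maps, and $\phi_{02}=\phi_{12}\phi_{01}$. The complex $C_{ij}$ of $\G\cap(2^{W'}\times\{i,j\})$ is the shifted mapping cone of $\phi_{ij}$. So there are exact sequences $H^k(C_{01})\to H^k(C_{02})\to H^k(C_{12})$, which give the claim.

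(d) The second family spans a subcomplex of $C(\Ind(M))$. The quotient is acyclic by (a) and (b), because on the remaining independent sets every non-empty fibre of $U\mapsto U\cap P$ has an apex in $Q$.
\end{proof}

For disjoint $R,W'\subseteq W$ we write $\F(R,W')=\{U\subseteq W':R\cup U\in\F\}$. The next lemma is in the spirit of the work of Kalai and Meshulam \cite{KM}. It replaces a whole run of greedy steps in the proof of Theorem \ref{main1} by a single step.

\begin{Lemma}\label{jump}
Let $\F\subseteq2^W$ be convex, and let $M$ be a bipartite graph having $W$ as one side. Then there are disjoint $R,W'\subseteq W$ such that
\[
N_M(W')\subseteq N_M(R)\quad\text{and}\quad h(\F)\leq r(M)+h(\F(R,W')).
\]
\end{Lemma}

\begin{proof}
We may assume $h(\F)>-\infty$. By Lemma \ref{tools}(a), there is a set $Z$ with $h(\F)\leq h(\F_Z)$, where $\F_Z=\{U\in\F:N_M(U)=Z\}$. Put $W_0=\{w\in W:N_M(w)\subseteq Z\}$. Let $\G$ consist of all $s\in\{0,1,2\}^{W_0}$ such that $\{w:s_w\geq1\}\in\F$ and $N_M(\{w:s_w=2\})=Z$. Then $\G$ is convex and $\G\cap\{0,2\}^{W_0}=\F_Z$. By Lemma \ref{tools}(c), there is $R\subseteq W_0$ with
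\[
h(\F)\leq h\big(\F(R,W_0\setminus R)\times\{Q\subseteq R:N_M(Q)=Z\}\big).
\]
The second factor is non-empty, so $N_M(R)=Z$. By Lemma \ref{tools}(d), the value of $h$ on this factor is at most $r(M)$. Take $W'=W_0\setminus R$ and use Lemma \ref{tools}(b).
\end{proof}

Let $T\subseteq V$, and let $\pi$ be a partition of $T$. Denote by $\F_G(T,\pi)$ the family of all $U\subseteq V\setminus T$ such that the components of $G[T\cup U]$ induce the partition $\pi$ on $T$. This family is convex, since the induced partition becomes coarser as $U$ grows. Let $b(\pi)$ be the number of blocks of $\pi$ with at least two elements.

The following tool is a variant of the Hochster type formula of \`Alvarez Montaner \cite{A}. We give a direct proof of the form that we need.

\begin{Proposition}\label{formula}
We have $\reg S/J_G=\max_{T,\pi}\{h(\F_G(T,\pi))+b(\pi)\}$.
\end{Proposition}

\begin{proof}
We may assume that $\KK$ is infinite. Give $S$ the $\ZZ^n$-grading in which $x_i$ and $y_i$ have degree the $i$-th unit vector, and let $\mathfrak m$ be the graded maximal ideal. Since $\ini(J_G)$ is squarefree, all shifts in the minimal free resolution of $S/J_G$ are at most $(2,\ldots,2)$. By local duality, $H^i_{\mathfrak m}(S/J_G)_a=0$ unless $a\leq0$. Fix $a\leq0$, let $T$ be its support, and put $a_B=\sum_{i\in B}a_i$ for $B\subseteq T$.

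Let $\check C_i$ be the complex $S_{x_i}\oplus S_{y_i}\to S_{x_iy_i}$, in degrees $0$ and $1$. Consider the double complex whose $p$-th column is
\[
\bigoplus_{U\subseteq V\setminus T,\ |U|=p}\ S/J_G\otimes\bigotimes_{i\in T\cup U}\check C_i ,
\]
with horizontal maps induced by the natural maps $S\to\check C_i$. In degree $a$, its total complex is the \v Cech complex of $S/J_G$ with respect to all the variables, shifted by $|T|$. Indeed, the omitted terms are not localized at $x_i$ or $y_i$ for some $i\in T$, so they vanish in degree $a$.

In degree $a$, the summand indexed by $U$ is the \v Cech complex of $\OO(a)$ on
\[
X_U=\{z\in(\PP^1)^{T\cup U}:z_i=z_j\text{ for all edges }\{i,j\}\text{ of }G[T\cup U]\}.
\]
This is a product of projective lines, one for each component of $G[T\cup U]$. If $U\in\F_G(T,\pi)$, then the cohomology of $\OO(a)$ on $X_U$ is concentrated in degree $|\pi|$. Pull-back along $X_U\to(\PP^1)^\pi$ identifies it with
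\[
L_\pi=\bigotimes_{B\in\pi}H^1(\PP^1,\OO(a_B)).
\]
When a vertex is added to $U$, the induced map is the identity of $L_\pi$ if the partition is unchanged. Otherwise it is zero, because the number of blocks drops. Hence the spectral sequence of the double complex has
\[
E_2^{p,q}=\bigoplus_{|\pi|=q}H^p\big(C(\F_G(T,\pi))\big)\otimes L_\pi\ \Longrightarrow\ H^{|T|+p+q}_{\mathfrak m}(S/J_G)_a .
\]

We claim that it degenerates at $E_2$. Fix $\pi$. For $B\in\pi$ choose $t_B\in B$ and a point $p_B\in\PP^1(\KK)$, with the points $p_B$ distinct. Let $\ell_B$ be a linear form in $x_{t_B},y_{t_B}$ defining $p_B$. Tensor each column with the complexes $S\to S_{\ell_B}$, for all $B\in\pi$. This gives a spectral sequence $\widetilde E$ with a map to $E$. In $\widetilde E_1$, the cohomology of $X_U$ is replaced by cohomology with support in the locus where $z_{t_B}=p_B$ for all $B$.

If two of the $t_B$ lie in one component of $G[T\cup U]$, this locus is empty. Otherwise $U$ induces a partition $\pi'$ of $T$ with $|\pi'|\geq|\pi|$, and the cohomology with support is concentrated in degree $|\pi'|$. So $\widetilde E_1$ vanishes below row $|\pi|$. As before, row $|\pi|$ of $\widetilde E_2$ has the summand
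\[
H^*\big(C(\F_G(T,\pi))\big)\otimes\bigotimes_{B\in\pi}H^1_{p_B}(\PP^1,\OO(a_B)).
\]
It maps onto the summand of $E_2$ indexed by $\pi$, because $\PP^1\setminus\{p_B\}$ is affine. All higher differentials vanish on the bottom row of $\widetilde E$, and hence on this summand of $E$. As $\pi$ was arbitrary, the claim follows.

Finally, $L_\pi\neq0$ if and only if $a_B\leq-2$ for all $B\in\pi$. For given $T$ and $\pi$, the largest possible value of $\sum_ia_i$ is thus $-\sum_B\max\{2,|B|\}$. Since $|T|+|\pi|-\sum_B\max\{2,|B|\}=b(\pi)$, the description of regularity by local cohomology gives the formula.
\end{proof}

We first use Proposition \ref{formula} to bound the regularity from above.

\begin{Proposition}\label{upper}
Let $G$ have at least one edge. Then there are disjoint $A,B\subseteq V$ and a colouring $\gamma$ with at most $\mu(G)$ colours such that
\[
\reg S/J_G\leq r(G\times K_2)+r(G[A,B])+r(G^\gamma)+2\mu(G).
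\]
\end{Proposition}

\begin{proof}
Write $\mu=\mu(G)$, and choose $\F=\F_G(T,\pi)$ with $\reg S/J_G=h(\F)+b(\pi)$. For $U\in\F$, the graph $G[T\cup U]$ has at least $b(\pi)$ components containing an edge. Taking one edge from each shows that $b(\pi)\leq\mu$.

Apply Lemma \ref{jump} to $\F$ and to the subgraph of $G\times K_2$ induced on $(V\setminus T)'\cup V''$. We get disjoint $R_1,W_1\subseteq V\setminus T$ with $N_G(W_1)\subseteq N_G(R_1)$ and
\begin{equation}\label{step1}
h(\F)\leq r(G\times K_2)+h(\F(R_1,W_1)).
\end{equation}
Every $w\in W_1$ has a neighbour in $T\cup R_1$. Otherwise $w$ has no neighbour in $W_1$ either, since $N_G(W_1)\subseteq N_G(R_1)$. Then $w$ is an apex of $\F(R_1,W_1)$, which contradicts \eqref{step1}.

Choose a minimal collection $D_1,\ldots,D_t$ of components of $G[T\cup R_1]$ such that every vertex of $W_1$ is adjacent to one of them. By minimality, each $D_i$ has a neighbour in $W_1$ which is adjacent to no other $D_j$. Hence $t\leq\mu$.

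Now put $A=W_1$ and $B=T\cup R_1$, and apply Lemma \ref{jump} to $\F(R_1,W_1)$ and $G[A,B]$. We get disjoint $R_2,W_2\subseteq W_1$ with $N_G(W_2)\cap B\subseteq N_G(R_2)$ and
\begin{equation}\label{step2}
h(\F(R_1,W_1))\leq r(G[A,B])+h(\F(R_1\cup R_2,W_2)).
\end{equation}
Call a component of $G[B\cup R_2]$ \emph{active} if it is adjacent to $W_2$. An active component contains a vertex of $R_2$, and therefore contains some $D_i$. So there are at most $t$ active components, and each vertex of $W_2$ is adjacent to at least one of them.

Each $U\subseteq W_2$ determines a partition of the set of active components, by connectivity in $G[B\cup R_2\cup U]$. Let $\E_\sigma$ be the family of those $U$ for which this partition is $\sigma$. Let $\E_{\leq\sigma}$ and $\E_{<\sigma}$ be the families for which it refines $\sigma$ and strictly refines $\sigma$, respectively. The family $\F(R_1\cup R_2,W_2)$ is a union of families $\E_\sigma$. By Lemma \ref{tools}(a),
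\begin{equation}\label{step3}
h(\F(R_1\cup R_2,W_2))\leq\max_\sigma h(\E_\sigma).
\end{equation}

Choose $\gamma$ with $r(G^\gamma)$ maximum among the colourings with at most $\mu$ colours. Given $\sigma$, consider the vertices of $W_2$ whose adjacent active components all lie in a single block of $\sigma$, and colour each of them by that block. Then $\E_{\leq\sigma}$ consists exactly of the sets of coloured vertices which span no edge with ends of different colours. At most $t\leq\mu$ colours are used, so $h(\E_{\leq\sigma})\leq r(G^\gamma)$. The exact sequence
\[
0\longrightarrow C(\E_\sigma)\longrightarrow C(\E_{\leq\sigma})\longrightarrow C(\E_{<\sigma})\longrightarrow0
\]
and Lemma \ref{tools}(a) now give
\[
h(\E_\sigma)\leq\max\Big\{r(G^\gamma),\ 1+\max_{\tau<\sigma}h(\E_\tau)\Big\}.
\]
By induction on $t-|\sigma|$, we get $h(\E_\sigma)\leq r(G^\gamma)+t-|\sigma|\leq r(G^\gamma)+\mu$. Together with \eqref{step1}, \eqref{step2}, \eqref{step3} and $b(\pi)\leq\mu$, this proves the assertion.
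\end{proof}

Next, we show that none of these terms is much larger than the regularity. We use the fact that $\reg S/J_G$ does not increase on passing to an induced subgraph \cite{MM}.

\begin{Proposition}\label{converse}
For every graph $G$ we have
\[
\rho(G)\leq\reg S/J_G\quad\text{and}\quad r(G\times K_2)\leq3\reg S/J_G.
\]
\end{Proposition}

\begin{proof}
Fix a colouring $\gamma$ and a set $W\subseteq V$. Let $\G$ consist of all $s\in\{0,1,2\}^W$ such that no component of $G[\{w:s_w\geq1\}]$ contains two vertices of $\{w:s_w=2\}$ with different colours. Then $\G$ is convex and $\G\cap\{0,2\}^W=\Ind(G^\gamma[W])$. Let $T\subseteq W$ be the set given by Lemma \ref{tools}(c). The resulting family consists of pairs of subsets $U\subseteq W\setminus T$ and $Q\subseteq T$. Map such a pair to the partition of $T$ induced by $G[T\cup U]$. The fibre over $\pi$ is
\[
\F_{G[W]}(T,\pi)\times\prod_{B\in\pi}\{Q\subseteq B:Q\text{ has at most one colour}\}.
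\]
The factor indexed by $B$ is a disjoint union of simplices, one for each colour occurring in $B$. So it has $h=1$ if at least two colours occur, and $h=-\infty$ otherwise. By Lemma \ref{tools} and Proposition \ref{formula}, for some $\pi$ we have
\[
h(\Ind(G^\gamma[W]))\leq h(\F_{G[W]}(T,\pi))+b(\pi)\leq\reg S/J_G.
\]
This proves the first inequality.

For the second, let $\widetilde G$ be obtained from $G$ by replacing each vertex $v$ with two non-adjacent copies $v',v''$, where a copy of $u$ is adjacent to a copy of $v$ when $\{u,v\}\in E(G)$. Then $G\times K_2=\widetilde G[V',V'']$. By Lemma \ref{lower} and Proposition \ref{formula}, there is a family $\widetilde\F=\F_{\widetilde G}(\widetilde T,\widetilde\pi)$ with
\[
r(G\times K_2)\leq h(\widetilde\F)+b(\widetilde\pi).
\]
If exactly one copy of a vertex lay in $\widetilde T$, then the other would be an apex of $\widetilde\F$. So $\widetilde T=T'\cup T''$ for some $T\subseteq V$. For $v\notin T$, the members of $\widetilde\F$ containing $v''$ span a subcomplex which is acyclic, since $v'$ is an apex of it. We may therefore discard these members for each $v\notin T$ in turn. We are left with a family $\F'\subseteq2^{V\setminus T}$ such that $h(\F')=h(\widetilde\F)$.

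For $U\subseteq V\setminus T$, compare $G[T\cup U]$ with $\widetilde G[\widetilde T\cup U']$. A component with an edge lifts to one component, while an isolated vertex in $T$ lifts to two. It follows that there are a partition $\pi$ of $T$ and a subset $T_1$ of the union $T_0$ of its one-element blocks such that
\[
\F'=\{U\in\F:N_G(U)\cap T_0=T_1\},\qquad b(\widetilde\pi)=b(\pi)+|T_1|,
\]
where $\F=\F_G(T,\pi)$. For $U\in\F'$, the vertices of $T_1$ lie in distinct components of $G[T\cup U]$, each containing an edge. Hence $|T_1|\leq\mu(G)$.

Apply Lemma \ref{jump} to $\F'$ and $M=G[V\setminus T,T_0]$, obtaining sets $R$ and $W'$. For $U\subseteq W'$ we have $N_M(R\cup U)=N_M(R)$. So the non-empty family $\F'(R,W')$ equals $\F(R,W')$. The latter is a union of families $\F_{G[T\cup R\cup W']}(T\cup R,\tau)$, where $\tau$ restricts to $\pi$, so that $b(\tau)\geq b(\pi)$. By Lemma \ref{tools}(a) and Proposition \ref{formula}, we get $h(\F(R,W'))+b(\pi)\leq\reg S/J_G$. Therefore
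\[
r(G\times K_2)\leq r(M)+\reg S/J_G+\mu(G)\leq3\reg S/J_G,
\]
where the last step uses Lemma \ref{lower}.
\end{proof}

Propositions \ref{upper} and \ref{converse}, together with \eqref{cuts}, give our second main theorem.

\begin{Theorem}\label{main2}
For every graph $G$ we have
\[
\reg S/J_G\leq r(G\times K_2)+4\rho(G)\leq7\reg S/J_G.
\]
\end{Theorem}

A single edge ideal already determines the regularity up to a factor which does not involve the number of vertices.

\begin{Corollary}\label{single}
Let $G$ have at least one edge, and let $r=r(G\times K_2)$. Then
\[
r/3\leq\reg S/J_G\leq r\big(4+\lceil\log_2r\rceil\big).
\]
\end{Corollary}

\begin{proof}
The lower bound is part of Proposition \ref{converse}. In Proposition \ref{upper}, the colouring $\gamma$ has at most $\mu(G)\leq r$ colours. Writing the colours in binary shows that $G^\gamma$ is a union of at most $\lceil\log_2r\rceil$ graphs of the form $G[A,B]$. By the theorem of Kalai and Meshulam \cite{KM}, $r(H_1\cup H_2)\leq r(H_1)+r(H_2)$ for any two graphs. So \eqref{cuts} gives $r(G^\gamma)\leq r\lceil\log_2r\rceil$, and the upper bound follows.
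\end{proof}

If $G$ is bipartite, then $G\times K_2$ consists of two copies of $G$, and so $r=2r(G)$. In this case Corollary \ref{single} compares the binomial edge ideal of $G$ directly with its monomial edge ideal.

We end with two questions that we could not settle. First, what is the true order of the largest ratio of $\reg S/J_G$ to $\mu(G)$? By Theorems \ref{main1} and \ref{unbounded}, it lies between $\log^*n$ and $\log n$. Second, can the logarithm in Corollary \ref{single} be removed? By Theorem \ref{main2}, this holds if and only if $\rho(G)$ is bounded by a constant multiple of $r(G\times K_2)$, which is a question about monomial ideals alone.

\begin{thebibliography}{99}

\bibitem{A} J. \`Alvarez Montaner, {\em Local cohomology of binomial edge ideals and their generic initial ideals}, Collect. Math. 71 (2020), 331--348.

\bibitem{AMS} J. Anuvinda, R. Mehta, K. Saha, {\em On a regularity-conjecture of generalized binomial edge ideals}, (2025), arXiv:2512.01527.

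\bibitem{BC} B. Bollob\'as, E. J. Cockayne, {\em Graph-theoretic parameters concerning domination, independence, and irredundance}, J. Graph Theory 3 (1979), 241--249.

\bibitem{CV} A. Conca, M. Varbaro, {\em Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020), 713--730.

\bibitem{CKV} A. Constantinescu, T. Kahle, M. Varbaro, {\em Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. 155 (2019), 1076--1097.

\bibitem{ERT} V. Ene, G. Rinaldo, N. Terai, {\em Licci binomial edge ideals}, J. Combin. Theory Ser. A 175 (2020), 105278.

\bibitem{EEH} N. Erey, M. Ergen, T. Hibi, {\em Characterization of some graphs realizing regularity bounds for binomial edge ideals}, (2026), arXiv:2602.06524.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, {\em Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. 45 (2010), 317--333.

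\bibitem{JK} A. V. Jayanthan, A. Kumar, {\em Regularity of binomial edge ideals of Cohen-Macaulay bipartite graphs}, Comm. Algebra 47 (2019), 4797--4805.

\bibitem{KM} G. Kalai, R. Meshulam, {\em Intersections of Leray complexes and regularity of monomial ideals}, J. Combin. Theory Ser. A 113 (2006), 1586--1592.

\bibitem{Kumar} A. Kumar, {\em Regularity bound of generalized binomial edge ideal of graphs}, J. Algebra 546 (2020), 357--369.

\bibitem{L1} A. LaClair, {\em Combinatorics of Castelnuovo-Mumford regularity of binomial edge ideals}, Electron. J. Combin. 32(3) (2025), P3.31.

\bibitem{L2} A. LaClair, {\em A new conjecture and upper bound on the Castelnuovo-Mumford regularity of binomial edge ideals}, (2024), arXiv:2405.14833.

\bibitem{MM} K. Matsuda, S. Murai, {\em Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.

\bibitem{NR} U. Nagel, V. Reiner, {\em Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16(2) (2009), R3.

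\bibitem{O} M. Ohtani, {\em Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{Os} D. Osajda, {\em A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. 88 (2013), 353--367.

\bibitem{PYZ} C. Pohoata, K. Yang, S. Zhang, {\em Colorful Helly via induced matchings}, preprint (2025).

\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, {\em A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A 180 (2021), 105432; arXiv:2007.09959.

\end{thebibliography}

\end{document}
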